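\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\z}{\mathbf{z}}
\newcommand{\tz}{\tilde{\mathbf{z}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Conservation laws with affine rough noise]{A short proof of
well-posedness for scalar conservation laws with affine rough noise}
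\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Friz and Gess on existence, uniqueness
and rough path stability for scalar conservation laws with transport noise and
affine noise. It rests on one doubling of variables, carried out with a slowly
decaying kernel whose width is the distance between the two driving paths. No
$BV$ estimate for the solutions and no viscous approximation is needed. The
proof applies to all bounded initial data, and for $BV$ data it gives locally
Lipschitz dependence on the rough path.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eq:main}
\begin{aligned}
du+\Div f(t,x,u)\,dt&=F(t,x,u)\,dt+\nabla u\cdot H(x)\circ d\z^1
 +u\nu\circ d\z^2+g(x)\circ d\z^3,\\
u(0)&=u_0
\end{aligned}
\end{equation}
on $[0,T]\times\R^d$. Here $\dv H=0$, $\nu$ is constant, and
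$\z=(\z^1,\z^2,\z^3)$ is a geometric $p$-rough path for some $p\ge1$, for
instance an enhanced Brownian motion. If $\z$ is a $C^1$ path, then
\eqref{eq:main} is a balance law in the sense of Kru\v{z}kov \cite{K70}. Friz
and Gess \cite{FG} showed that its solution map extends continuously to rough
paths. Our purpose is to give a simpler proof of their result. We first state
it informally; the precise version is Theorem \ref{thm:main}.

\begin{thm}\label{thm:intro1}
Let the coefficients be sufficiently regular and let $u_0$ be bounded. For
every geometric rough path $\z$ there is a bounded function $u^\z$ such that,
whenever $C^1$ paths $z^n$ converge to $\z$ in the rough path metric $\rho$,
the entropy solutions driven by $z^n$ converge to $u^\z$ in
$C([0,T];L^1_{loc}(\R^d))$. This function depends continuously on $(\z,u_0)$.
\end{thm}

As in \cite{FG}, we remove the noise by composing with its characteristic
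flow, which leaves a balance law with coefficients that are stable in $\z$. In
\cite{FG} this transformation is justified by vanishing viscosity,
mollification and cut-off. The transformed equations are then compared by
localizing the $BV$ and stability theory of \cite{CMR09,LM11}. We replace both
parts of the argument.

For the first part, we write the entropy condition as an inequality for the
integral of a divergence over the subgraph of $u$. The whole transformation is
then one change of variables in $\R^{d+1}$. For the second part, we compare
two transformed solutions through
\[
\iint|v(t,x)-\tilde v(t,y)|\,J_\ve(x-y)\,dx\,dy,\qquad
J_\ve(x)=\frac{c_d\,\ve^2}{(\ve^2+|x|^2)^{(d+2)/2}},
\]
with $\ve=\rho(\z,\tz)$. The two velocity fields, evaluated at $x$ and at $y$,
differ by $O(\ve+|x-y|)$, and the kernel satisfies
$(\ve+|x|)|\nabla J_\ve|\le CJ_\ve$. The flux error is therefore bounded by the
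functional itself, and Gronwall's lemma applies. The same estimate with
$\tilde v=v$ supplies the spatial regularity needed to return to the $L^1$
distance.

Two outside results enter the proof. One is Kru\v{z}kov's existence theorem,
which defines the approximating solutions. The other is the local Lipschitz
continuity of the It\^o--Lyons map for differential equations in finite
dimensions. The second theorem of \cite{FG} follows in a few more lines (see
Theorem \ref{thm:rate}).

\begin{thm}\label{thm:intro2}
If $f=f(u)$ and $F$, $\nu$, $g$ vanish, then the solutions with data
$(\z,u_0)$ and $(\tz,\tilde u_0)$ satisfy
\[
\sup_{t\le T}\|u(t)-\tilde u(t)\|_{L^1}\le\|u_0-\tilde u_0\|_{L^1}
+K\TV(u_0)\,\rho(\z,\tz),
\]
with $K$ uniform over bounded sets of rough paths and of data in $L^\infty$.
\end{thm}

The ingredients have a long history. Doubling of variables is due to
Kru\v{z}kov \cite{K70}, and its use at a positive scale to Kuznetsov
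\cite{Ku76}. Debussche and Vovelle \cite{DV10} obtain regularity by comparing a
solution with itself. The closest precedent for our estimate is the work of Ben
Belgacem and Jabin \cite{BJ13}. They prove compactness for nonlinear continuity
equations by applying Gronwall's lemma to such a functional of one solution,
with a kernel like $(\ve+|x|)^{-d}$. Here we use an integrable kernel of this
type to compare two different equations, and tie its width to their distance.
Our form of the entropy condition restates the kinetic formulation of Lions,
Perthame and Tadmor \cite{LPT94}; entropies depending on $(t,x)$ are also used
in \cite{BBMN10}.

Flow transformations for rough PDE were developed in \cite{CFO11,FO14}, and
kinetic test functions were transported along rough characteristics in
\cite{LPS13,LPS14,GS15,H16}. These last works allow the rough part of the flux
to be nonlinear in $u$, a case we do not treat. So does \cite{DGHT19}, which
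avoids flows, for $2\le p<3$, by means of unbounded rough drivers.

\subsection{Notation}

We follow \cite{FV10}. Let $N=N_1+N_2+N_3$ and let
$\G=C_0^{0,p\text{-var}}([0,T];G^{[p]}(\R^N))$ be the space of geometric
$p$-rough paths. It is the closure of the lifts of smooth paths in the
inhomogeneous $p$-variation metric $\rho$. We identify a $C^1$ path with its
lift and put $\G_\ell=\{\z\in\G:\rho(\z,0)<\ell\}$. For an integer $m\ge0$ and
$m<\gamma\le m+1$, the space $\Lip^\gamma$ consists of the bounded functions
with $m$ bounded derivatives, the last being $(\gamma-m)$-H\"older.

We write $\xi$ for the variable in which $u$ takes its values. The operators
$\nabla$ and $\dv$ act on $x$ at fixed $\xi$, whereas $\Div$ is the total
divergence in $x$. The divergence in $X=(x,\xi)\in\R^{d+1}$ is $\dv_X$. We
write $[u,k]$ for the interval between $u$ and $k$, whatever their order, and
set $\sgn0=0$. The ball $B_R$ is centred at the origin, $B_\infty=\R^d$, and
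$\TV$ is the total variation on $\R^d$. Constants denoted by $C$ depend only on
$d$.

\section{Definitions and assumptions}

\subsection{Weak entropy solutions}

Let $f,F$ be continuous on $[0,T]\times\R^d\times\R$ and consider
\begin{equation}\label{eq:det}
\partial_tu+\Div f(t,x,u)=F(t,x,u),\qquad u(0)=u_0\in L^\infty(\R^d).
\end{equation}
The \emph{characteristic field} of this equation is
\[
w=(a,b):=(\partial_\xi f,\;F-\dv f),
\]
with derivatives taken in the sense of distributions. We call $(f,F)$
\emph{admissible} if $a$, $b$ and $\dv a$ are continuous, $a$ and $b$ are
locally Lipschitz in $(x,\xi)$ uniformly in $t$, and $a$ is bounded on every
strip $\{|\xi|\le U\}$.

\begin{defn}
Let $(f,F)$ be admissible. A function $u\in L^\infty([0,T]\times\R^d)$ is a
\emph{weak entropy solution} of \eqref{eq:det} if
$\operatorname{ess\,lim}_{t\downarrow0}u(t)=u_0$ in $L^1_{loc}$ and, for all
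$k\in\R$ and $0\le\vp\in C_c^\infty((0,T)\times\R^d)$,
\begin{equation}\label{eq:kru}
\iint\Big[\int_{[u,k]}\big(\partial_t\vp+\dv(a\vp)\big)\,d\xi
+\sgn(u-k)\,b(t,x,u)\,\vp\Big]dx\,dt\ge0.
\end{equation}
\end{defn}

This is the definition used in \cite{K70,FG}. Indeed, evaluating the inner
integral turns the bracket into
\[
|u-k|\partial_t\vp+\sgn(u-k)\big[(f(t,x,u)-f(t,x,k))\cdot\nabla\vp
+(F(t,x,u)-\dv f(t,x,k))\vp\big].
\]

For a function $\phi(t,x,\xi)$ that vanishes for $(t,x)$ outside a compact
subset of $(0,T)\times\R^d$, put
\[
\I_u^w(\phi):=\iint\Big[\int_0^{u}\big(\partial_t\phi+\dv(a\phi)\big)\,d\xi
+(b\phi)(t,x,u)\Big]dx\,dt.
\]
For each fixed $\xi$, the function $\partial_t\phi+\dv(a\phi)$ has integral
zero in $(t,x)$. The lower limit $0$ can thus be replaced by any constant. In
particular \eqref{eq:kru} reads $\I_u^w(\vp\sgn(\xi-k))\ge0$. Moreover, if
$\phi$ is $C^1$ and also has compact support in $\xi$, then
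\begin{equation}\label{eq:subgraph}
\I_u^w(\phi)=\int_{\{\xi<u(t,x)\}}\big(\partial_t\phi+\dv_X(\phi w)\big)\,dX\,dt.
\end{equation}

\begin{lem}\label{lem:mono}
A bounded function $u$ satisfies all the inequalities \eqref{eq:kru} if and
only if $\I_u^w(\phi)\ge0$ for every $C^1$ function $\phi$ that has compact
support in $(t,x)$ and is non-decreasing in $\xi$.
\end{lem}

\begin{proof}
For the ``if'' part, take $\phi=\vp\tanh(n(\xi-k))$ and let $n\to\infty$.
Conversely, assume \eqref{eq:kru} and fix $U>\|u\|_\infty$. The choices
$k=\pm U$ show that $\I_u^w$ vanishes on test functions independent of $\xi$.
By mollification we may take $\phi$ smooth. For $|\xi|<U$,
\[
2\phi(t,x,\xi)=\phi(t,x,U)+\phi(t,x,-U)
+\int_{-U}^U\partial_\xi\phi(t,x,k)\sgn(\xi-k)\,dk.
\]
Apply $\I_u^w$, and use Fubini's theorem and \eqref{eq:kru} with
$\vp=\partial_\xi\phi(\cdot,\cdot,k)\ge0$.
\end{proof}

The following assumptions on the coefficients of \eqref{eq:main} are in force
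in Sections \ref{sec:smooth}--\ref{sec:rate}.

\begin{hyp}\label{hyp}
Let $\gamma>p\ge1$.
\begin{itemize}
\item[(H1)] $f$ is $C^2$ and $F$ is $C^1$ in $(x,\xi)$. Both functions and
these derivatives are continuous in $(t,x,\xi)$.
\item[(H2)] $a$ is bounded on every strip $\{|\xi|\le U\}$, and
$b(\cdot,\cdot,0)$ and $\partial_\xi b$ are bounded.
\item[(H3)] If $g\not\equiv0$, then $|a|/(1+|\xi|)$ is bounded.
\item[(H4)] $H\in\Lip^{\gamma+1}(\R^d;\R^{d\times N_1})$ has divergence-free
columns, $\nu\in\R^{N_2}$, and $g\in\Lip^{\gamma+1}(\R^d;\R^{N_3})$.
\end{itemize}
\end{hyp}

\begin{rem}
The precise theorem in \cite[Section 4]{FG} takes $F=0$ and $f=f(u)\in C^2$,
with $f''$ bounded if $g\not\equiv0$. It requires $H\in\Lip^{\gamma+3}$,
$g\in\Lip^{\gamma+2}$ and $u_0\in L^\infty\cap L^1\cap BV$. These conditions
imply Hypothesis \ref{hyp}, with $b=0$. We also cover the $(t,x)$-dependent
fluxes and sources that appear in the informal statement of \cite{FG}.
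\end{rem}

\begin{prop}\label{prop:det}
Let $u_0\in L^\infty(\R^d)$.
\begin{enumerate}
\item If $(f,F)$ is admissible, then \eqref{eq:det} has at most one weak
entropy solution. It has a version in $C([0,T];L^1_{loc})$, which we always
use.
\item If $(f,F)$ satisfies (H1) and (H2), then a weak entropy solution exists.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is Corollary \ref{cor:unique} in the appendix. Part (ii) is
Kru\v{z}kov's existence theorem \cite[Theorem 5 and \S5, Remark 4]{K70}.
\end{proof}

\subsection{Distances at a fixed scale}

Choose $c_d$ so that the kernel $J_\ve=\ve^{-d}J_1(\cdot/\ve)$ of the
introduction has integral one. From its formula,
\begin{gather}
(\ve+|x|)\,|\nabla J_\ve(x)|\le CJ_\ve(x),\qquad
\int(\ve+|x|)J_\ve(x)\,dx\le C\ve,\label{eq:J1}\\
\ve+|x|\le\lambda(\ve+|x'|)\quad\Longrightarrow\quad
J_\ve(x')\le C\lambda^{d+2}J_\ve(x).\label{eq:J2}
\end{gather}
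For $h,\tilde h\in L^\infty(\R^d)$ and $0<R\le\infty$ define
\[
\Q_\ve^R(h,\tilde h):=\iint_{B_R\times B_R}|h(x)-\tilde h(y)|\,J_\ve(x-y)\,dx\,dy.
\]
If $\ve\le1$ or $R=\infty$, then
\begin{equation}\label{eq:Q1}
\begin{aligned}
\|h-\tilde h\|_{L^1(B_R)}&\le C\big(\Q_\ve^{R+1}(h,h)+\Q_\ve^{R+1}(h,\tilde h)\big),\\
\Q_\ve^R(h,\tilde h)&\le\Q_\ve^R(h,h)+\|h-\tilde h\|_{L^1(B_R)}.
\end{aligned}
\end{equation}
Both follow by integrating the triangle inequality for the three numbers
$h(x)$, $h(y)$, $\tilde h(y)$ against $J_\ve(x-y)$. For the first we also use
$\int_{B_1}J_\ve\ge\int_{B_1}J_1$ when $\ve\le1$. Finally, the bound
$\Q_\ve^R(h,h)\le\int J_1(r)\|h(\cdot+\ve r)-h\|_{L^1(B_R)}\,dr$ gives
\begin{equation}\label{eq:Q2}
\lim_{\ve\to0}\Q_\ve^R(h,h)=0\quad(R<\infty),\qquad
\Q_\ve^\infty(h,h)\le C\ve\TV(h).
\end{equation}

\section{Removing smooth noise}\label{sec:smooth}

Let $z\in C^1([0,T];\R^N)$. Since $\dv H=0$, equation \eqref{eq:main} is the
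balance law with flux $f-\xi H\dot z^1$ and source
$F+\xi\nu\dot z^2+g\dot z^3$. This pair satisfies (H1) and (H2), so there is a
unique weak entropy solution $u$. The characteristic field is $w+Z$, where
\[
Z_t(x,\xi):=\big(-H(x)\dot z^1_t,\;\xi\nu\dot z^2_t+g(x)\dot z^3_t\big).
\]
The flow of $Z$ on $\R^{d+1}$ is
\begin{equation}\label{eq:Phi}
\Phi_t(x,\xi)=\big(\psi_t(x),\;e^{-\mu_t}(\xi+\sigma_t(x))\big),
\end{equation}
where
\begin{equation}\label{eq:ode}
\dot\psi=-H(\psi)\dot z^1,\quad\dot\mu=-\nu\dot z^2,\quad
\dot\sigma=e^{\mu}g(\psi)\dot z^3,\qquad(\psi_0,\mu_0,\sigma_0)=(x,0,0).
\end{equation}
The map $\psi_t$ is a volume-preserving $C^2$ diffeomorphism, and
$\det D\Phi_t=e^{-\mu_t}$.

\subsection{The transformed coefficients}

We define
\[
f^z:=e^{\mu}(D\psi)^{-1}f\circ\Phi,\qquad F^z:=e^{\mu}F\circ\Phi,
\]
where $f\circ\Phi$ stands for $f(t,\Phi_t(x,\xi))$, and consider
\begin{equation}\label{eq:robust}
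\partial_tv+\Div f^z(t,x,v)=F^z(t,x,v),\qquad v(0)=u_0.
\end{equation}
To find the characteristic field, recall the Piola identity: if $\Theta$ is a
$C^1$ diffeomorphism of $\R^m$ with constant Jacobian determinant and $Y$ is a
$C^1$ vector field, then
\begin{equation}\label{eq:piola}
\dv\big((D\Theta)^{-1}\,Y\circ\Theta\big)=(\dv Y)\circ\Theta
\end{equation}
in distributions. It is proved by integrating
$\nabla(\vp\circ\Theta)\cdot(D\Theta)^{-1}Y\circ\Theta
=(\nabla\vp\cdot Y)\circ\Theta$ for $\vp\in C_c^1$ and changing variables.
Let $h(x,\xi)$ be $C^1$ with values in $\R^d$. Taking $\Theta=\psi_t$ and
$Y=(h\circ\Phi_t)(\psi_t^{-1}(\cdot),\xi)$, we get
\[
\dv\big((D\psi)^{-1}h\circ\Phi\big)=(\dv h)\circ\Phi
+e^{-\mu}\nabla\sigma\cdot(D\psi)^{-1}(\partial_\xi h)\circ\Phi.
\]
The choices $h=f$ and $h=a$ show that the characteristic field
$w^z=(a^z,b^z)$ of \eqref{eq:robust} satisfies
\begin{equation}\label{eq:ab}
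\begin{gathered}
a^z=(D\psi)^{-1}a\circ\Phi,\qquad b^z=e^{\mu}\,b\circ\Phi-a^z\cdot\nabla\sigma,\\
\dv a^z=(\dv a)\circ\Phi
+e^{-\mu}\nabla\sigma\cdot(D\psi)^{-1}(\partial_\xi a)\circ\Phi.
\end{gathered}
\end{equation}
Hence $(f^z,F^z)$ is admissible, and $w^z=(D\Phi)^{-1}w\circ\Phi$. The
derivation of \eqref{eq:ab} used only that $\sigma_t$ is $C^1$ and that
$\psi_t$ is a volume-preserving $C^1$ diffeomorphism.

\subsection{The change of variables}

The operators $h\mapsto h\circ\psi_t^{\pm1}$ are isometries of $L^1$. They are
strongly continuous in $t$, as one sees on the dense subspace $C_c(\R^d)$.
Since $\psi_t(x)-x$ is bounded, they preserve continuity in time with values in
$L^1_{loc}$.

\begin{prop}\label{prop:transform}
If $z\in C^1$ and $u$ is the weak entropy solution of \eqref{eq:main}, then
$v(t,x):=e^{\mu_t}u(t,\psi_t(x))-\sigma_t(x)$ is a weak entropy solution of
\eqref{eq:robust}.
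\end{prop}

\begin{proof}
The function $v$ is bounded, and the preceding observation gives the initial
condition. Given a $C^1$ function $\phi$ with compact support in $(t,x)$,
define $\hat\phi$ by $\hat\phi\circ\Phi=e^{\mu}\phi$. By \eqref{eq:Phi},
$\hat\phi$ is non-decreasing in $\xi$ if $\phi$ is. By Lemma \ref{lem:mono} it
therefore suffices to prove that
\[
\I_v^{w^z}(\phi)=\I_u^{w+Z}(\hat\phi).
\]
Both sides involve only a bounded range of $\xi$. We may thus assume that
$\phi$ has compact support in all variables, and use \eqref{eq:subgraph}. The
chain rule with $\dv_XZ=-\dot\mu$, and \eqref{eq:piola} with $\Theta=\Phi_t$,
give respectively
\[
\big(\partial_t\hat\phi+\dv_X(\hat\phi Z)\big)\circ\Phi=e^{\mu}\partial_t\phi,
\qquad
\big(\dv_X(\hat\phi w)\big)\circ\Phi=e^{\mu}\dv_X(\phi w^z).
\]
Add these identities and integrate, noting that $\Phi_t$ maps $\{\xi<v(t,x)\}$
onto $\{\xi<u(t,x)\}$ with Jacobian $e^{-\mu_t}$.
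\end{proof}

\section{Rough noise}\label{sec:rough}

We use Lyons' theorem \cite{L98} in the following form
\cite[Theorem 10.26 and Corollary 10.27]{FV10}. Let $V$ be a family of $N$
vector fields of class $\Lip^\gamma$ on $\R^m$, with $\gamma>p$, and let
$\ell>0$. There is a constant $K$ such that, for $C^1$ paths
$z,\tilde z\in\G_\ell$, any solutions of $\dot y=V(y)\dot z$ and
$\dot{\tilde y}=V(\tilde y)\dot{\tilde z}$ satisfy
\begin{equation}\label{eq:lyons}
\sup_{t\le T}|y_t-\tilde y_t|\le K\big(|y_0-\tilde y_0|+\rho(z,\tilde z)\big).
\end{equation}
Solutions of rough differential equations are obtained by continuous extension
in $z$. The next lemma is a standard consequence (compare
\cite[Chapter 11]{FV10} and \cite{FO14}). We include the proof.

\begin{lem}\label{lem:flow}
The function
$\Gamma_t^z(x):=(\psi_t(x)-x,\,\mu_t,\,\sigma_t(x),\,D\psi_t(x),\,\nabla\sigma_t(x))$
extends by continuity to all $\z\in\G$ and is continuous in $(t,x)$. Each
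$\psi_t^\z$ is a volume-preserving $C^1$ diffeomorphism. For every $\ell$ there
is a $K$ such that, for $\z,\tz\in\G_\ell$ and all $t,x,y$,
\begin{gather*}
|\Gamma_t^\z(x)|\le K,\qquad
|\Gamma_t^\z(x)-\Gamma_t^{\tz}(y)|\le K\big(|x-y|+\rho(\z,\tz)\big),\\
|x-y|\le K|\psi_t^\z(x)-\psi_t^\z(y)|.
\end{gather*}
\end{lem}

\begin{proof}
Consider first $C^1$ paths in $\G_\ell$. Then $\mu_t=-\nu(z_t^2-z_0^2)$ is
bounded in terms of $\ell$. We may therefore cut off the factor $e^\mu$ in
\eqref{eq:ode} without changing the solution, and apply \eqref{eq:lyons}. In
particular $|D\psi|+|\nabla\sigma|\le K$. Now append to \eqref{eq:ode} the
equations
\[
\tfrac{d}{dt}D\psi=-DH(\psi)\,D\psi\,\dot z^1,\qquad
\tfrac{d}{dt}\nabla\sigma=e^\mu(D\psi)^{\top}\nabla g(\psi)\,\dot z^3.
\]
The bound just obtained allows a cut-off in the variable $D\psi$, after which
the vector fields are $\Lip^\gamma$. A second application of \eqref{eq:lyons}
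gives the Lipschitz estimate for $\Gamma$, and the choice $\tilde z=0$ gives
the bound on $|\Gamma|$. As $\det D\psi=1$, the matrix $(D\psi)^{-1}$ is a
polynomial in $D\psi$. It is thus bounded, which gives the last inequality.

If $z^n\to\z$, then $\Gamma^{z^n}$ converges uniformly, and the three
inequalities pass to the limit, as does $\det D\psi=1$. So $\psi_t^\z$ is an
injective local $C^1$ diffeomorphism with closed image, and hence is onto.
\end{proof}

Consequently $f^\z$, $F^\z$ and equation \eqref{eq:robust} are defined for
every $\z\in\G$. The formulas \eqref{eq:ab} remain valid, and $(f^\z,F^\z)$ is
admissible.

\begin{thm}\label{thm:main}
Assume Hypothesis \ref{hyp}, and let $u_0\in L^\infty(\R^d)$ and $\z\in\G$.
\begin{enumerate}
\item Let $z^n$ be $C^1$ paths with $\rho(z^n,\z)\to0$, and let $u^n$ be the
weak entropy solution of \eqref{eq:main} driven by $z^n$. Then $u^n$ converges
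in $C([0,T];L^1_{loc})$. The limit $u$ is the same for all such sequences, and
is called the solution of \eqref{eq:main}.
\item Equation \eqref{eq:robust} for $\z$ has a unique weak entropy solution
$v$, and
\begin{equation}\label{eq:rep}
u(t,\psi_t^\z(x))=e^{-\mu_t^\z}\big(v(t,x)+\sigma_t^\z(x)\big).
\end{equation}
In particular $u\in L^\infty([0,T]\times\R^d)$. If $b$, $\nu$ and $g$ vanish,
then $\|u\|_\infty\le\|u_0\|_\infty$.
\item For every $\ell$, the map $(\z,u_0)\mapsto u$ is continuous from
$\G\times\{\|u_0\|_\infty\le\ell\}$ to $C([0,T];L^1_{loc})$, where the initial
data carry the $L^1_{loc}$ topology. If moreover $u_0\in BV$,
$\|u_0\|_\infty,\|\tilde u_0\|_\infty\le\ell$ and $\z,\tz\in\G_\ell$, then for
all $R<\infty$ the corresponding solutions satisfy
\[
\sup_{t\le T}\|u(t)-\tilde u(t)\|_{L^1(B_R)}
\le K_R\big(\|u_0-\tilde u_0\|_{L^1(B_{R+K})}+(1+\TV(u_0))\,\rho(\z,\tz)\big).
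\]
Here $K$ depends only on $\ell,p,\gamma,T$ and the coefficients, and $K_R$
depends also on $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Throughout, $\z,\tz\in\G_\ell$,
$\|u_0\|_\infty,\|\tilde u_0\|_\infty\le\ell$, and $\ve>0$ satisfies
$\ve\ge\rho(\z,\tz)$. The constants $K,K_R$ may grow from line to line.

\smallskip
\textbf{Step 1:} Comparison of transformed solutions.

Let $v,\tilde v$ be weak entropy solutions of \eqref{eq:robust} for the data
$(\z,u_0)$ and $(\tz,\tilde u_0)$. By \eqref{eq:ab}, (H2), (H3) and Lemma
\ref{lem:flow} we have $|b^\z|\le K(1+|\xi|)$; note that $\sigma=0$ if $g=0$.
Lemma \ref{lem:linfty} then gives $|v|,|\tilde v|\le U$, with $U$ depending on
the data only through $\ell$. For $|\xi|\le U$ we have $|a^\z|\le K$ by (H2).

By \eqref{eq:ab}, each of $a^\z$, $b^\z$, $\dv a^\z$ is a fixed continuous
function of $(t,x,\xi,\Gamma_t^\z(x))$. For $a^\z$ and $b^\z$ this function is
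locally Lipschitz in its last three arguments, uniformly in $t$. Lemma
\ref{lem:flow} thus shows that Theorem \ref{thm:doubling} applies with
$L,L'\le K_R$. For all $t$ we obtain
\begin{equation}\label{eq:stabQ}
\Q_\ve^R(v(t),\tilde v(t))\le K_R\big(\Q_\ve^{R+K}(u_0,\tilde u_0)+\ve\big).
\end{equation}
Use this for the two pairs $(v,v)$ and $(v,\tilde v)$. By \eqref{eq:Q1}, for
$\ve\le1$,
\begin{equation}\label{eq:stabL}
\sup_{t\le T}\|v(t)-\tilde v(t)\|_{L^1(B_R)}
\le K_R\big(\|u_0-\tilde u_0\|_{L^1(B_{R+K})}+\Q_\ve^{R+K}(u_0,u_0)+\ve\big).
\end{equation}

\smallskip
\textbf{Step 2:} Existence for the transformed equation.

Choose $C^1$ paths $z^n\to\z$ in $\G_\ell$, and let $v^n$ be given by
Proposition \ref{prop:transform}. For fixed $\ve$, estimate \eqref{eq:stabL}
applies to $v^n,v^m$ once $n$ and $m$ are large. By \eqref{eq:Q2}, the sequence
$(v^n)$ is therefore Cauchy in $C([0,T];L^1_{loc})$. Its limit $v$ satisfies
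$|v|\le U$ and $v(0)=u_0$. The functions $a^{z^n}$, $b^{z^n}$, $\dv a^{z^n}$
converge locally uniformly to $a^\z$, $b^\z$, $\dv a^\z$, so the inequalities
of Lemma \ref{lem:mono} pass to the limit. Hence $v$ is a weak entropy solution
of \eqref{eq:robust}. It is unique by Proposition \ref{prop:det}~(i).

\smallskip
\textbf{Step 3:} Return to the original variables.

For every $\z$ we \emph{define} $u$ by \eqref{eq:rep}. It is bounded, and it
lies in $C([0,T];L^1_{loc})$ by the observation preceding Proposition
\ref{prop:transform}, which holds for $\psi^\z$ as well. By that proposition,
$u$ is the weak entropy solution of \eqref{eq:main} when $\z$ is a $C^1$ path.

Fix $t$ and write $x'=\psi_t^\z(x)$ and $y'=\psi_t^{\tz}(y)$. Lemma
\ref{lem:flow} gives $|x'-x|,|y'-y|\le K$ and
\begin{gather*}
|x-y|\le K|\psi_t^\z(x)-\psi_t^\z(y)|\le K(|x'-y'|+\ve),\\
|u(t,x')-\tilde u(t,y')|\le K\big(|v(t,x)-\tilde v(t,y)|+|x-y|+\ve\big).
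\end{gather*}
By \eqref{eq:J2}, the first line implies $J_\ve(x'-y')\le KJ_\ve(x-y)$. The
substitution $(x,y)\mapsto(x',y')$ preserves volume, so \eqref{eq:J1} yields
\begin{equation}\label{eq:back}
\Q_\ve^R(u(t),\tilde u(t))\le K\Q_\ve^{R+K}(v(t),\tilde v(t))+K_R\,\ve.
\end{equation}
Thus \eqref{eq:stabQ}, and with it \eqref{eq:stabL}, holds with $u,\tilde u$ in
place of $v,\tilde v$.

\smallskip
\textbf{Step 4:} Conclusion.

In \eqref{eq:stabL} for $u,\tilde u$, let $(\tz,\tilde u_0)\to(\z,u_0)$ and
then $\ve\to0$. By \eqref{eq:Q2} this proves the continuity in (iii). The
choice $(\tz,\tilde u_0)=(z^n,u_0)$ gives (i), and identifies the limit with
the function defined by \eqref{eq:rep}. If $b$, $\nu$ and $g$ vanish, then so
do $b^\z$, $\mu$ and $\sigma$, and Lemma \ref{lem:linfty} gives
$\|u\|_\infty\le\|u_0\|_\infty$. This completes (ii). Finally, let $u_0\in BV$.
If $\rho(\z,\tz)<1$, the estimate in (iii) follows from \eqref{eq:stabL} and
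\eqref{eq:Q2} as $\ve\downarrow\rho(\z,\tz)$. Otherwise it follows from the
uniform bound on $u$ and $\tilde u$.
\end{proof}

\section{A global rate for transport noise}\label{sec:rate}

For pure transport noise the constants above do not depend on $R$. This gives
the rate of \cite[Section 5]{FG}, with the H\"older bound on the paths assumed
there relaxed to a bound in $p$-variation.

\begin{thm}\label{thm:rate}
Let $f=f(u)\in C^2$, $F=0$, $\nu=0$, $g=0$, and let $H$ satisfy (H4). For every
$\ell$ there is a $K$ such that, for $\z,\tz\in\G_\ell$, $u_0\in BV$ with
$\|u_0\|_\infty\le\ell$, and $\tilde u_0\in L^\infty$,
\[
\sup_{t\le T}\|u(t)-\tilde u(t)\|_{L^1(\R^d)}
\le\|u_0-\tilde u_0\|_{L^1(\R^d)}+K\TV(u_0)\,\rho(\z,\tz).
\]
\end{thm}

\begin{proof}
Two entropy solutions driven by the same smooth path satisfy Kru\v{z}kov's
contraction estimate $\|u(t)-\tilde u(t)\|_{L^1}\le\|u_0-\tilde u_0\|_{L^1}$
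\cite[Theorem 1]{K70}. By Theorem \ref{thm:main}~(i) and Fatou's lemma, so do
two solutions driven by $\tz$. We may therefore assume $\tilde u_0=u_0$.

Here $a^\z=(D\psi)^{-1}f'(\xi)$ and $b^\z=\dv a^\z=0$. For $\ve>\rho(\z,\tz)$,
Theorem \ref{thm:doubling} thus applies with $L'=0$ and with $L=K$ independent
of $R$. Since $u\circ\psi=v$, the last term in \eqref{eq:back} is absent too.
Letting $R\to\infty$, we find
\[
\Q_\ve^\infty(u(t),\tilde u(t))\le K\Q_\ve^\infty(u_0,u_0)\le K\ve\TV(u_0),
\]
and the same for the pair $(u,u)$. Apply \eqref{eq:Q1} with $R=\infty$ and let
$\ve\downarrow\rho(\z,\tz)$.
\end{proof}

\appendix

\section{Deterministic estimates}

All flux--source pairs in this appendix are admissible. We localize with the
usual cone weight. Let $\theta$ be smooth and non-increasing, equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$. Given $R,M>0$, put $R'=R+MT+1$ and
$\omega(t,x)=\theta(|x|-R-M(T-t))$. Then
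\begin{equation}\label{eq:cone}
1_{B_R}\le\omega(t,\cdot)\le1_{B_{R'}},\qquad
\partial_t\omega+e\cdot\nabla\omega\le0\quad\text{for all }|e|\le M.
\end{equation}
We use Gronwall's lemma in the following form. If $E$ is bounded,
$E'\le\alpha+\beta E$ in $\mathcal D'(0,T)$ with $\alpha,\beta\ge0$, and
$\operatorname{ess\,lim}_{t\downarrow0}E(t)=E_0\ge0$, then
$E\le e^{\beta T}(E_0+\alpha T)$ almost everywhere.

\begin{thm}\label{thm:doubling}
Let $v,\tilde v$ be weak entropy solutions with characteristic fields $(a,b)$,
$(\tilde a,\tilde b)$ and initial data $v_0,\tilde v_0$. Suppose that
$|v|,|\tilde v|\le U$, and that $|a|,|\tilde a|\le M$ for $|\xi|\le U$. Let
$R,\ve>0$, and suppose that for $t\in[0,T]$, $x,y\in B_{R'}$ and
$|\xi|,|\zeta|\le U$,
\begin{gather*}
|a(t,x,\xi)-\tilde a(t,y,\xi)|\le L(\ve+|x-y|),\qquad
|\dv a(t,x,\xi)|,\,|\dv\tilde a(t,y,\xi)|\le L,\\
|b(t,x,\xi)-\tilde b(t,y,\zeta)|\le L'(\ve+|x-y|+|\xi-\zeta|).
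\end{gather*}
Then for almost every $t$, and for every $t$ if $v$ and $\tilde v$ are
continuous in time,
\[
\Q_\ve^R(v(t),\tilde v(t))\le e^{C(L+L')T}
\big(\Q_\ve^{R'}(v_0,\tilde v_0)+CL'T|B_{R'}|\,\ve\big).
\]
\end{thm}

\begin{proof}
Let $0\le\chi\in C_c^\infty(0,T)$, let $\delta_h$ be a non-negative smooth
mollifier on $\R$ supported in $[-h,h]$, with $h$ small, and set
\[
\Psi(t,x,y)=\chi(t)\,\omega(t,x)\,\omega(t,y)\,J_\ve(x-y).
\]
Use the test function $\Psi(t,x,y)\delta_h(t-s)$ in \eqref{eq:kru} twice: for
$v$ in the variables $(t,x)$ with $k=\tilde v(s,y)$, and for $\tilde v$ in the
variables $(s,y)$ with $k=v(t,x)$. Integrate over the remaining variables and
add. The derivatives of $\delta_h$ cancel, and we obtain
\begin{multline*}
0\le\int\delta_h(t-s)\Big[\int_{[v,\tilde v]}\big(\partial_t\Psi
+a(t,x,\xi)\cdot\nabla_x\Psi+\tilde a(s,y,\xi)\cdot\nabla_y\Psi+2L\Psi\big)\,d\xi\\
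+|b(t,x,v)-\tilde b(s,y,\tilde v)|\,\Psi\Big]dx\,dy\,ds\,dt,
\end{multline*}
where $v=v(t,x)$ and $\tilde v=\tilde v(s,y)$. The bracket is uniformly
continuous in $s$ and Lipschitz in the value $\tilde v$. By continuity of
translations in $L^1$, we may let $h\to0$ and so put $s=t$.

By \eqref{eq:cone}, the terms in which a derivative falls on one of the two
factors $\omega$ have a non-positive sum. The terms in which it falls on
$J_\ve$ are controlled by \eqref{eq:J1}:
\[
\big(a(t,x,\xi)-\tilde a(t,y,\xi)\big)\cdot\nabla J_\ve(x-y)\le CL\,J_\ve(x-y).
\]
The interval $[v,\tilde v]$ has length $|v-\tilde v|$, and the source term is
at most $L'(\ve+|x-y|+|v-\tilde v|)\Psi$. Hence, by the second bound in
\eqref{eq:J1}, the function
\[
E(t):=\iint|v(t,x)-\tilde v(t,y)|\,\omega(t,x)\,\omega(t,y)\,J_\ve(x-y)\,dx\,dy
\]
satisfies $E'\le C(L+L')E+CL'|B_{R'}|\ve$ in $\mathcal D'(0,T)$. Gronwall's
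lemma and \eqref{eq:cone} finish the proof.
\end{proof}

\begin{cor}\label{cor:unique}
For an admissible pair, a weak entropy solution of \eqref{eq:det} is determined
by its initial datum, and has a version in $C([0,T];L^1_{loc})$.
\end{cor}

\begin{proof}
Let $v,\tilde v$ be two solutions with the same datum. Theorem
\ref{thm:doubling} applies with $L,L'$ independent of $\ve$. By \eqref{eq:Q2},
for every $R$ both $\Q_\ve^R(v(t),\tilde v(t))$ and $\Q_\ve^R(v(t),v(t))$ tend
to zero in $L^\infty(0,T)$ as $\ve\to0$. Then \eqref{eq:Q1} gives $v=\tilde v$.

Next, let $m_\ve$ be a standard mollifier on $\R^d$ supported in $B_\ve$. As
$m_\ve\le CJ_\ve$, for $\ve\le1$ we have
$\|m_\ve*v(t)-v(t)\|_{L^1(B_R)}\le C\Q_\ve^{R+1}(v(t),v(t))$. Since $v$ solves
\eqref{eq:det} in distributions, $\partial_t(m_\ve*v)$ is bounded on
$[0,T]\times B_R$. So $v$ is an essentially uniform limit of continuous curves
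in $L^1(B_R)$.
\end{proof}

\begin{lem}\label{lem:linfty}
If $|b|\le\alpha+\beta|\xi|$ with $\alpha,\beta\ge0$, then every weak entropy
solution $v$ with initial datum $v_0$ satisfies
$\|v\|_\infty\le e^{\beta T}(\|v_0\|_\infty+\alpha T)$.
\end{lem}

\begin{proof}
Let $k(t)$ solve $\dot k=\alpha+\beta k$ with $k(0)=\|v_0\|_\infty$. Fix $R$.
Let $M$ bound $|a|$ for $|\xi|\le\|v\|_\infty$, and let $L$ bound $|\dv a|$ for
these $\xi$ and $x\in B_{R'}$. For $0\le\chi\in C_c^\infty(0,T)$, apply Lemma
\ref{lem:mono} to
\[
\phi=\chi(t)\,\omega(t,x)\big[(\xi-k(t))_+^2-(-\xi-k(t))_+^2\big].
\]
The derivatives of $\omega$ contribute a non-positive term, by
\eqref{eq:cone}. The derivative of $k$ and the term $b\phi$ together contribute
at most
\[
\chi\omega\,(\alpha+\beta|v|-\dot k)(|v|-k)_+^2=\beta\chi\omega\,(|v|-k)_+^3.
\]
Hence $E(t):=\int\omega\,(|v|-k)_+^3\,dx$ satisfies $E'\le(L+3\beta)E$. Its
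essential limit at $t=0$ is zero, so $E=0$. Since $R$ is arbitrary,
$|v|\le k(T)\le e^{\beta T}(\|v_0\|_\infty+\alpha T)$.
\end{proof}

\end{document}
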